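# Euclidean k-Center Below Factor Two When Few Clusters Are Wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether Euclidean $k$-center has a polynomial-time approximation with ratio below 2 has been open since 1988. We give a partial answer that holds in every dimension and uses exactly $k$ balls. Call a cluster *wild* if its diameter is close to twice the optimal radius and it does not consist of two tiny groups of points. If some optimal solution has at most $f$ wild clusters, we reach ratio $1.95$ in time $(2k)^{2f}$ times a polynomial in the input size. With $k+f$ balls, polynomial time suffices.

This does not settle the general problem, since $f$ can be as large as $k$.

## 1 Introduction

In the Euclidean $k$-center problem, a finite point set has to be covered by $k$ balls of smallest common radius.

**Problem 1.1 (Euclidean $k$-Center).**

- **Input:** A finite set $P\subseteq\mathbb Q^d$ and a positive integer $k$. The dimension $d$ is part of the input.
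- **Output:** At most $k$ balls of equal radius, with arbitrary centers, that cover $P$.
- **Goal:** Minimize the radius.

Let $r$ be the optimal radius. A greedy algorithm achieves radius $2r$. It is easy to do better in two opposite situations:

1. Every optimal cluster has diameter well below $2r$. Then the greedy algorithm itself does better.
2. Every optimal cluster has at most two points. Then a maximum matching solves the problem.

The two methods do not combine directly. Two greedy centers may form an optimal cluster. If each of them is responsible for further points, they cannot share a ball, and one ball is lost. We show that these losses can be cancelled exactly.

**Definition 1.2.** Let $0<\gamma\le 1/4$ and $r>0$. A set contained in a ball of radius $r$ is

- *small* if its diameter is at most $(2-\gamma)r$,
- a *dumbbell* if it is the union of two sets of diameter at most $\gamma r/4$,
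- *$(\gamma,r)$-wild* if it is neither.

**Theorem 1.3.** Fix a rational $\gamma\in(0,1/4]$. Let $(P,k)$ have optimal radius $r$. Assume that $P$ has a partition into at most $k$ sets, each contained in a ball of radius $r$, of which at most $f$ are $(\gamma,r)$-wild. Given $P$, $k$ and $f$, one can deterministically cover $P$ by

1. at most $k+f$ balls of radius at most $(2-\gamma/5)r$ in polynomial time, and
2. at most $k$ balls of radius at most $(2-\gamma/5)r$ in time $(2k)^{2f}$ times a polynomial in the input size.

The ratio $1.95$ is the case $\gamma=1/4$. There is no restriction on the number of small clusters and dumbbells, or on how they lie relative to each other.

### 1.1 Proof Overview

We reduce the problem to two edge cover problems and keep the better result.

- We thin out $P$ so that every dumbbell keeps at most two points.
- We choose two sets of greedy centers, called *pins*, such that every pin of one set lies close to a pin of the other (Section 3.1).
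- Each set of pins gives an edge cover problem on the pins and the points far from all pins. Two pins are never matched to each other (Section 3.2).
- Every edge cover gives a cover of $P$ with radius below $2r$ (Section 4.1).
- A dumbbell that costs two balls in one problem costs nothing in the other. Hence the average of the two optima is at most $k+f$ (Section 4.2).
- If both optima exceed $k$, some wild cluster contains two pins. We guess them and cover that cluster directly (Section 4.3).

### 1.2 Some Previous Results

Ratio 2 is achieved in every metric space by Gonzalez [Gon85] and by Hochbaum and Shmoys [HS85]. Feder and Greene [FG88] proved that ratios below about $1.822$ are NP-hard already in the plane. The recent paper [BBC+26] quotes the same two bounds.

Bandyapadhyay, Friggstad and Mousavi [BFM22] obtained a ratio below 2 in arbitrary dimension in time $2^{O(k\log k)}$ times a polynomial. This is the closest earlier result. Theorem 1.3 replaces the exponent $k\log k$ by $f\log k$. Our branching step, which guesses two distant points of one cluster, is in the spirit of their algorithm.

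Nagarajan, Schieber and Shachnai [NSS20] combined a separated set of points with a minimum edge cover to approximate Euclidean $k$-supplier. We take this idea and Lemma 2.2 from them. Our contribution is the pair of coupled pin sets and the cancellation between them.

## 2 Preliminaries

### 2.1 General Notions

We write $B(x,R)$ for the closed ball with center $x$ and radius $R$. A set is *$\rho$-separated* if its points have pairwise distance greater than $\rho$. Graphs are finite and simple. For a vertex set $A$, let $\Gamma(A)$ be the set of vertices that have a neighbor in $A$.

### 2.2 Edge Covers

A *piece* of a graph $H$ is a single vertex or an edge. Let $\tau(H)$ be the least number of pieces that cover all vertices.

**Lemma 2.1.** A cover of $H$ by $\tau(H)$ pieces can be found in polynomial time.

*Proof.* A nonempty subset of a piece is a piece, so some optimal cover is a partition. A partition into pieces with $m$ edges has $|V(H)|-m$ pieces, and its edges form a matching. It therefore suffices to compute a maximum matching [Edm65]. ∎

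### 2.3 Geometry

**Lemma 2.2 (cf. [NSS20]).** Among any three points of a Euclidean ball of radius $r$, two have distance at most $\sqrt3\,r$.

*Proof.* Put the center at the origin. Then
$$\sum_{i<j}\|x_i-x_j\|^2=3\sum_i\|x_i\|^2-\Big\|\sum_i x_i\Big\|^2\le 9r^2. \qquad∎$$

**Lemma 2.3.** If $x,y\in B(c,r)$ and $\|x-y\|\ge\sqrt3\,r$, then $B(c,r)\subseteq B\big(\tfrac{x+y}2,\tfrac32r\big)$.

*Proof.* By the parallelogram law,
$$\Big\|\tfrac{x+y}2-c\Big\|^2=\frac{\|x-c\|^2+\|y-c\|^2}{2}-\frac{\|x-y\|^2}{4}\le\frac{r^2}{4}. \qquad∎$$

**Lemma 2.4.** Let $0<D\le\Delta$, and let $x,y$ be points of any normed space with $\|x-y\|\le\Delta$. Put
$$z(x,y)=x+\frac{\Delta-D}{2\Delta}(y-x).$$
Then the ball of radius $(D+\Delta)/2$ around $z(x,y)$ contains $B(x,D)$ and $y$.

*Proof.* We have $\|z(x,y)-x\|\le(\Delta-D)/2$, which gives the first inclusion. Moreover,
$$\|z(x,y)-y\|=\frac{\Delta+D}{2\Delta}\|x-y\|\le\frac{D+\Delta}{2}. \qquad∎$$

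## 3 Reduction

### 3.1 Twin Sets

**Definition 3.1.** Two independent sets $A_1,A_2$ of a graph $G$ are *twins* if, for $i=1,2$,

- (T1) $A_i\subseteq\Gamma(A_{3-i})$, and
- (T2) the set $S_i:=V(G)\setminus(A_i\cup\Gamma(A_i))$ is independent.

The elements of $A_i$ are called *pins*.

**Lemma 3.2.** Every graph has twins, and they can be found in polynomial time.

*Proof.* Start with $A_1=A_2=\emptyset$. We keep both sets independent and maintain (T1).

Suppose that (T2) fails. By symmetry, assume that $S_1$ contains an edge $\{u,v\}$. Neither endpoint lies in $A_2$, because $A_2\subseteq\Gamma(A_1)$. There are two cases.

- If an endpoint lies in $\Gamma(A_2)$, add one such endpoint to $A_1$. It has no neighbor in $A_1$ and has a neighbor in $A_2$.
- Otherwise $u,v\in S_1\cap S_2$. Add $u$ to $A_1$ and $v$ to $A_2$. Both sets stay independent, and the edge $\{u,v\}$ gives (T1) for both new pins.

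Every step increases $|A_1|+|A_2|$, so the process ends after at most $2|V(G)|$ steps. ∎

**Lemma 3.3.** For twins $A_1,A_2$, the set $V_i:=A_i\cup S_i$ is independent and disjoint from $A_{3-i}$. Every vertex outside $V_i$ has a neighbor in $A_i$.

*Proof.* Since $A_i$ is independent, $V_i=V(G)\setminus\Gamma(A_i)$. This gives the last claim and, by (T1), the disjointness. Both $A_i$ and $S_i$ are independent, and no edge joins them. ∎

### 3.2 Construction

**Algorithmic Definition 3.4.** Given $P$ and rationals $0<D\le\Delta$ and $\rho\ge0$, put
$$R=\frac{D+\Delta}{2}+\rho$$
and proceed as follows.

1. Choose a maximal $\rho$-separated subset $N\subseteq P$.
2. Let $G$ be the graph on $N$ that joins distinct points at distance at most $D$.
3. Compute twins $A_1,A_2$ of $G$, and define $S_i$ and $V_i$ as above.
4. For $i=1,2$, let $H_i$ be the graph on $V_i$ that joins distinct points if their distance is at most $\Delta$ and at least one of them lies in $S_i$.
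5. Cover $H_i$ by $\tau(H_i)$ pieces. For a piece $\{x\}$, take the ball $B(x,R)$. For a piece $\{x,y\}$, name the endpoints so that $y\in S_i$ and take the ball $B(z(x,y),R)$. Call the resulting family $\mathcal B_i$.
6. Output the smaller of $\mathcal B_1$ and $\mathcal B_2$.

By Lemmas 2.1 and 3.2, this takes polynomial time. All centers are rational.

## 4 Correctness

### 4.1 The Radius

**Lemma 4.1.** Both $\mathcal B_1$ and $\mathcal B_2$ cover $P$.

*Proof.* By maximality of $N$, every point of $P$ is within distance $\rho$ of $N$. It therefore suffices to show that the balls cover $N$ when their radius is reduced to $(D+\Delta)/2$.

Every point of $V_i$ lies in a piece, and the ball of that piece contains it by Lemma 2.4. Every other point of $N$ lies in $B(x,D)$ for some $x\in A_i$, by Lemma 3.3. A piece containing $x$ is either $\{x\}$ or an edge $\{x,y\}$ with $y\in S_i$. Its ball contains $B(x,D)$, in the first case because $D\le\Delta$ and in the second by Lemma 2.4. ∎

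### 4.2 The Number of Balls

For a set $C\subseteq P$, let $c_i(C)$ be the least number of pieces of $H_i$ that cover $C\cap V_i$. Every partition $\mathcal C$ of $P$ satisfies
$$\tau(H_i)\le\sum_{C\in\mathcal C}c_i(C). \tag{1}$$

**Lemma 4.2.** Let $C\subseteq P$ have diameter at most $\Delta$, and assume $|C\cap V_i|\le2$. Then $c_i(C)\le2$. If equality holds, then $C$ contains two points of $A_i$.

*Proof.* Two points of $C\cap V_i$ form an edge of $H_i$ unless both lie in $A_i$. ∎

The next lemma is the reason for using twins.

**Lemma 4.3 (Cancellation).** Let $C\subseteq P$ satisfy one of the following:

1. $C$ has diameter at most $D$.
2. $C$ has diameter at most $\Delta$ and is the union of two sets of diameter at most $\rho$.

Then $c_1(C)+c_2(C)\le2$.

*Proof.* In the first case, $C\cap N$ is a clique of $G$. It meets each of the independent sets $V_1,V_2$ in at most one point.

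In the second case, $|C\cap N|\le2$ because $N$ is $\rho$-separated. If $c_1(C)$ and $c_2(C)$ are both at most 1, we are done. Otherwise, Lemma 4.2 gives an index $i$ with $c_i(C)=2$ and $C\cap N\subseteq A_i$. By Lemma 3.3, $C\cap V_{3-i}$ is empty, so $c_{3-i}(C)=0$. ∎

For the rest of this section, fix $\gamma\in(0,1/4]$ and a rational $s>0$, and use the parameters
$$D=(2-\gamma)s,\qquad \Delta=2s,\qquad \rho=\gamma s/4 .$$
Then $D\ge\frac74s>\sqrt3\,s$ and $R=(2-\gamma/4)s>\frac32s$.

A *$(k,f,s)$-partition* of $P$ is a partition into at most $k$ sets, each contained in a ball of radius $s$, of which at most $f$ are $(\gamma,s)$-wild.

**Proposition 4.4.** Let $\mathcal C$ be a $(k,f,s)$-partition of $P$. Then:

1. $|A_1|,|A_2|\le2k$.
2. $\min(\tau(H_1),\tau(H_2))\le k+f$.
3. If $\min(\tau(H_1),\tau(H_2))>k$, then for some $i$ a wild member of $\mathcal C$ contains two points of $A_i$.

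*Proof.* The set $V_i$ is independent in $G$, so it is $D$-separated. By Lemma 2.2, every $C\in\mathcal C$ contains at most two points of $V_i$. This proves the first claim and shows that Lemma 4.2 applies to every member of $\mathcal C$.

The sum $c_1(C)+c_2(C)$ is thus at most 4 for wild $C$. For all other $C$, it is at most 2 by Lemma 4.3. Now (1) gives
$$\tau(H_1)+\tau(H_2)\le2k+2f,$$
which proves the second claim.

Finally, suppose that no wild member contains two points of $A_1$ or two points of $A_2$. By Lemma 4.2, the wild members then also contribute at most 2 each. Hence $\tau(H_1)+\tau(H_2)\le2k$, which proves the third claim. ∎

### 4.3 Removing Wild Clusters

**Algorithmic Definition 4.5.** The procedure $\mathrm{Cover}(P,k,f)$ works as follows.

1. If $P$ is empty, return the empty family. Otherwise, if $k=0$, fail.
2. Run Definition 3.4. If it outputs at most $k$ balls, return them.
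3. If $f=0$, or if $|A_i|>2k$ for some $i$, fail.
4. For $i=1,2$ and every pair $\{x,y\}\subseteq A_i$, put $B=B(\frac{x+y}2,R)$ and call $\mathrm{Cover}(P\setminus B,k-1,f-1)$. If some call succeeds, return its output together with the corresponding $B$. Otherwise, fail.

**Proposition 4.6.** Every output of $\mathrm{Cover}(P,k,f)$ is a cover of $P$ by at most $k$ balls of radius $R$. The procedure succeeds if $P$ has a $(k,f,s)$-partition. For $k\ge1$, it makes at most $2(2k)^{2f}$ calls in total.

*Proof.* The first statement follows from Lemma 4.1 by induction.

For the second, we use induction on $f$. Let $\mathcal C$ be a $(k,f,s)$-partition of a nonempty set $P$, so that $k\ge1$. Suppose that step 2 does not return. By Proposition 4.4, both pin sets have size at most $2k$, and some wild $C\in\mathcal C$ contains a pair $\{x,y\}\subseteq A_i$. In particular $f\ge1$, so step 3 does not fail.

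Since $\|x-y\|>D>\sqrt3\,s$ and $R>\frac32s$, Lemma 2.3 shows that $C$ lies in the ball $B$ of this pair. Subsets of small sets are small, and subsets of dumbbells are dumbbells. Restricting $\mathcal C$ to $P\setminus B$ therefore gives a $(k-1,f-1,s)$-partition. The corresponding call succeeds by induction.

Every call starts at most $2\binom{2k}{2}\le(2k)^2$ further calls, and the depth of the recursion is at most $f$. This gives the third statement. ∎

### 4.4 Combining the Steps

*Proof of Theorem 1.3.* If $|P|\le k$, use balls of radius zero. Otherwise $r>0$. The greedy algorithm [Gon85] determines $r$ up to a factor of 2, so we can compute a rational $s_0$ with $s_0\le r\le4s_0$. Put
$$s_j=s_0(1+\gamma/40)^j .$$
Among the first $O(1/\gamma)$ of these numbers, one lies in $[r,(1+\gamma/40)r]$.

A set that is small or a dumbbell for radius $r$ remains so for every larger radius. Hence $P$ has a $(k,f,s_j)$-partition whenever $s_j\ge r$.

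Try $s=s_0,s_1,\dots$ in increasing order. For the first part of the theorem, stop when Definition 3.4 outputs at most $k+f$ balls. For the second part, stop when Definition 4.5 succeeds. By Propositions 4.4 and 4.6, we stop with $s\le(1+\gamma/40)r$. The balls cover $P$, and their radius is at most
$$\Big(2-\frac\gamma4\Big)\Big(1+\frac\gamma{40}\Big)r\le\Big(2-\frac\gamma5\Big)r .$$
Each run of Definition 3.4 takes polynomial time, and Proposition 4.6 bounds the number of runs. ∎

## Appendix A: Generalizations

Euclidean geometry was needed only for the wild clusters. Without them, the construction works for every norm, and its radius is then best possible.

**Theorem A.1.** Let $0<D\le\Delta$ and $\rho\ge0$ be rational. Call a set *tame* if it satisfies one of the two conditions of Lemma 4.3.

1. In any normed space, if $P$ can be partitioned into $k$ tame sets, then Definition 3.4 covers $P$ by at most $k$ balls of radius $(D+\Delta)/2+\rho$.
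2. For $\rho=0$ and the norm $\ell_\infty$, it is NP-hard to distinguish the following cases.
   - **Yes:** $P$ can be partitioned into at most $k$ tame sets.
   - **No:** $P$ cannot be covered by $k$ balls of radius less than $(D+\Delta)/2$.

*Proof.* The first part follows from Lemma 4.1, inequality (1) and Lemma 4.3. None of them uses the Euclidean norm.

For the second part we reduce from Vertex Cover, as in [FG88]. Let $(W,E)$ be a connected graph and $t$ an integer. Create a point $m_e$ for every edge $e$ and a point $p_{v,e}$ for every endpoint $v$ of $e$. Join any two points of the set $Q_v=\{p_{v,e}:e\ni v\}$ by a link of length $D$. Join $m_e$ to each $p_{v,e}$ by a link of length $\Delta$. Embed the resulting shortest-path metric isometrically into $\ell_\infty$ by mapping each point to its vector of distances. Let $P$ be the image and put $k=|E|+t$.

Suppose that $T$ is a vertex cover of size at most $t$. Take the sets $Q_v$ for $v\in T$. For every edge, write $e=\{u,v\}$ with $v\in T$ and take the pair $\{m_e,p_{u,e}\}$. These at most $k$ tame sets cover $P$. Removing repeated points gives a partition.

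Conversely, suppose that $k$ balls of radius less than $(D+\Delta)/2$ cover $P$. Two distinct points at distance less than $D+\Delta$ lie in a common $Q_v$ or form a pair $\{m_e,p_{v,e}\}$. So the points of $P$ in any one ball are contained in a set $Q_v$ or in such a pair.

Choose a ball containing $m_e$ for every edge $e$. These $|E|$ balls are distinct, and for every $e$ they leave at least one point $p_{v,e}$ uncovered. Each of the at most $t$ other balls meets at most one set $Q_v$. The corresponding vertices $v$ form a vertex cover. ∎

The proof of Lemma 4.3 fails for wild clusters. Such a cluster can contain two pins of $A_1$ and also a pin of $A_2$, and then the loss in the first problem is not cancelled in the second. We do not know how to remove the dependence on $f$ in Theorem 1.3.
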